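\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\DeclareMathOperator{\AVF}{AVF}
\DeclareMathOperator{\IVF}{IVF}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

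\title[Volume density property via highest weights]
{Algebraic Volume Density Property via Highest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a closed reductive subgroup of a complex linear algebraic group $G$. Kaliman and Kutzschebauch proved that $G/R$ has the algebraic volume density property with respect to an invariant volume form, together with a version equivariant under a finite group. We give a short proof of both statements with a stronger conclusion: every divergence-free algebraic vector field on $G/R$ is a finite sum of complete divergence-free algebraic vector fields. The main step is an elementary fact about finite-dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

The theory founded by Anders\'en and Lempert \cite{A}, \cite{AL} builds holomorphic automorphisms by composing flows of complete vector fields. It starts from Anders\'en's observation that a polynomial vector field of divergence zero on $\C^n$ is a finite sum of complete fields of the same kind. Varolin \cite{V1} carried the theory to other manifolds by allowing Lie brackets as well as sums. In the algebraic volume-preserving setting his condition reads as follows (see \cite{KK1}, \cite{KK2}).

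\begin{definition}
Let $\omega$ be an algebraic volume form on a smooth affine variety $X$. Write $\AVF_\omega(X)$ for the space of algebraic vector fields of $\omega$-divergence zero and $\IVF_\omega(X)$ for the set of those that are complete (in complex time). If $\IVF_\omega(X)$ generates $\AVF_\omega(X)$ as a Lie algebra, then $X$ has the \emph{algebraic volume density property} (AVDP). If a finite group $\Gamma$ acts on $X$, the same requirement on the $\Gamma$-invariant elements of these two sets is called $\Gamma$-AVDP.
\end{definition}

Kaliman and Kutzschebauch obtained AVDP first for linear algebraic groups \cite{KK1} and then for homogeneous spaces $G/R$ with reductive $R$ and an invariant volume form \cite{KK2}. The main theorem of \cite{KK2} is $\Gamma$-AVDP for a finite covering of $G/R$. Its proof uses a criterion in terms of semi-compatible pairs of vector fields, the existence of suitable $SL_2$-actions \cite{DDK}, flexibility \cite{AFKKZ}, a computation of de Rham cohomology, a product theorem from \cite{KK1}, and a separate result on the surface $SL_2/\C^*$. The later extension to affine homogeneous spaces with non-reductive stabilizers \cite{KK3}, which we do not treat, relies on this theorem and on the same criterion.

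Our proof needs none of these tools. Every algebraic vector field on $X=G/R$ can be written as $\sum f_i\xi_i$ with $f_i\in\C[X]$ and $\xi_i$ in the Lie algebra $\fg$ of $G$, and its divergence is $\sum\xi_i(f_i)$. Thus the divergence lifts to the action map $\fg\otimes\C[X]\to\C[X]$. A pure tensor $\xi\otimes f$ in the kernel of this map gives a complete field $f\xi$. So it is enough to know that the kernel is spanned by pure tensors. For reductive $G$ this can be tested on each irreducible summand of $\C[X]$, and a highest weight argument proves it unless $G$ acts on the summand as $SL_2$. These exceptions disappear once a torus acting from the right is added to $G$. A nontrivial unipotent radical makes $X$ a product with a line, and then a direct argument applies.

Several ideas here have predecessors. The fields $f\xi$ with $\xi(f)=0$ are Varolin's shears \cite{V2}. T\'oth and Varolin \cite{TV1}, \cite{TV2} used shears to reduce the density property (without a volume form) of semi-simple groups and some of their homogeneous spaces to representation theory. Brackets with vertical fields on a product with a line go back to \cite{V1}, and passing from brackets to linear combinations by means of a flow appears, as an approximation, in \cite{KK1}. Modules for which pure tensors span the kernel of the action map were introduced, for other purposes, by Bre\v{s}ar, Guo, Liu, L\"u, and Zhao \cite{BGLLZ} under the name \emph{zero action determined}. They settled the case of $\mathfrak{sl}_2$, and the adjoint module of a simple Lie algebra was treated in \cite{WYC}. We do not assume these results.

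Section \ref{prel} fixes the terminology, and Section \ref{crit} contains our criterion and its counterpart for products with a line. The hypothesis of the criterion is verified in Sections \ref{irr} and \ref{hom}. In Section \ref{main} we prove the main theorem and recover the statements of \cite{KK2}.

\section{Preliminaries}\label{prel}

\begin{notation}\label{nota}
Varieties are smooth, affine, and defined over $\C$. Groups $G,H,\ldots$ are linear algebraic with Lie algebras $\fg,\fh,\ldots$, and their actions and modules are algebraic. A reductive group need not be connected. Besides complete reducibility, highest weights, and conjugacy of maximal tori, we use the following classical facts.

(a) If $R\subset G$ is a closed reductive subgroup, then $G/R$ is affine.

(b) On a connected reductive group $\det\Ad=1$. On a connected semi-simple group all invertible regular functions, and in particular all characters, are constant.

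(c) If $U$ is the unipotent radical of $G$, then every reductive subgroup of $G$ lies in a reductive subgroup $L$ with $G=U\rtimes L$ (Mostow \cite{Mo}). The map $\exp:\fu\to U$ is an isomorphism of varieties.
\end{notation}

As in \cite{KK2}, finite group actions are handled by allowing multi-valued forms.

\begin{definition}
A \emph{multi-volume form} on $X$ is a nowhere vanishing algebraic section $\omega$ of the $d$-th tensor power of the canonical bundle, for some $d\geq1$. Its local $d$-th roots are holomorphic volume forms that differ by constant factors, so they all define the same divergence $\diver_\omega$. Hence $\AVF_\omega(X)$, $\IVF_\omega(X)$, and AVDP make sense. We denote by $\cS_\omega(X)$ the linear span of $\IVF_\omega(X)$, which is the set of finite sums of its elements.
\end{definition}

For a function $f$ and a vector field $\xi$ we have the usual formula
\begin{equation}\label{div}
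\diver_\omega(f\xi)=f\diver_\omega\xi+\xi(f).
\end{equation}
Since a polynomial without zeros is constant, any multi-volume form on a product $Y\times\C^k$ can be written as
\begin{equation}\label{prod}
\omega=\omega_Y\times(\dd z_1\wedge\ldots\wedge\dd z_k)^{\otimes d},
\end{equation}
where $\omega_Y$ is a multi-volume form on $Y$.

When $G$ acts on $X$, each $\xi\in\fg$ acts on $\C[X]$ by a derivation. We denote this vector field by $\xi$ as well.

\begin{lemma}\label{shear}
Let $G$ act on $X$.

{\rm (i)} If the action is transitive, then $\fg$ generates the $\C[X]$-module $\AVF(X)$ of all algebraic vector fields.

{\rm (ii)} If the action preserves a multi-volume form $\omega$, then $f\xi\in\IVF_\omega(X)$ for all $\xi\in\fg$ and $f\in\C[X]$ with $\xi(f)=0$.
\end{lemma}

\begin{proof}
In (i) the bundle map $X\times\fg\to TX$ is surjective, and it remains so on sections because $X$ is affine. In (ii) the flow of $f\xi$ is $x\mapsto\exp(-tf(x)\xi)\cdot x$, and the divergence vanishes by \eqref{div}.
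\end{proof}

\section{The criterion}\label{crit}

\begin{definition}
For a $G$-module $V$ let $K(V)$ be the kernel of the map $\fg\otimes V\to V$, $\xi\otimes v\mapsto\xi v$. Let $N(V)\subset K(V)$ be the span of the tensors $\xi\otimes v$ with $\xi v=0$. Both are $G$-submodules of $\fg\otimes V$. We say that $V$ satisfies \emph{Condition} (Z) if $N(V)=K(V)$.
\end{definition}

Since $K(\bigoplus V_i)=\bigoplus K(V_i)$, Condition (Z) passes to direct sums.

\begin{theorem}\label{criterion}
Let $G$ act transitively on $X$ and preserve a multi-volume form $\omega$. If the $G$-module $\C[X]$ satisfies Condition {\rm (Z)}, then $\AVF_\omega(X)=\cS_\omega(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{shear}(i) a field $\theta\in\AVF_\omega(X)$ is the image of some tensor $\sum\xi_i\otimes f_i$ under the linear map $\xi\otimes f\mapsto f\xi$. By \eqref{div} we have $\sum\xi_i(f_i)=0$. So this tensor lies in $K(\C[X])=N(\C[X])$, and its image lies in $\cS_\omega(X)$ by Lemma \ref{shear}(ii).
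\end{proof}

On a product with a line, one invariant function can replace Condition (Z).

\begin{proposition}\label{line}
Let $H$ act on $X=W\times\C_z$ so that the projection $X\to W$ is equivariant for a transitive $H$-action on $W$. Suppose that $H$ preserves a multi-volume form $\omega$ on $X$ and a function $s=uz^n$, where $n\geq1$ and $u\in\C[W]$ is invertible. Then $\AVF_\omega(X)=\cS_\omega(X)$.
\end{proposition}

\begin{proof}
Put $\cS=\cS_\omega(X)$. For $a\in\C[W]$ the flow $\Phi_t(w,z)=(w,z+ta(w))$ of $a\partial_z$ consists of algebraic automorphisms, and they preserve $\omega$ by \eqref{prod}. Hence $a\partial_z\in\cS$ and $\Phi_t^*\cS=\cS$. For $\theta\in\cS$ the field $\Phi_t^*\theta$ is a polynomial in $t$ with all values in $\cS$, so its coefficients are in $\cS$. In particular $[a\partial_z,\theta]\in\cS$.

Let $\bar\theta\in\AVF(W)[z]$ denote the component along $W$ of a field $\theta$ on $X$. The component of $[a\partial_z,\theta]$ is $a\,\partial\bar\theta/\partial z$. Thus the space $\bar\cS=\{\bar\theta\mid\theta\in\cS\}$ is stable under all operators $a\,\partial/\partial z$. For $\xi\in\fh$ we have $\bar\xi\in\AVF(W)$, and $s^j\xi\in\cS$ by Lemma \ref{shear}(ii). Hence $u^jz^{nj}\bar\xi\in\bar\cS$ for all $j\geq0$. Given $i\geq0$ and $a\in\C[W]$, choose $j$ with $nj>i$, apply $(\partial/\partial z)^{nj-i-1}$, and then apply $au^{-j}\,\partial/\partial z$. This gives $az^i\bar\xi\in\bar\cS$. By Lemma \ref{shear}(i) for $W$, it follows that $\bar\cS=\AVF(W)[z]$.

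Therefore any $\theta\in\AVF_\omega(X)$ is congruent modulo $\cS$ to a divergence-free field $g\partial_z$. By \eqref{div} we have $\partial g/\partial z=0$, that is, $g\in\C[W]$. So $g\partial_z\in\cS$.
\end{proof}

\section{Condition (Z) for irreducible modules}\label{irr}

\begin{proposition}\label{zad}
Let $V$ be an irreducible module of a connected reductive group $G$. If the image of $G$ in $GL(V)$ is not isomorphic to $SL_2$, then $V$ satisfies Condition {\rm (Z)}.
\end{proposition}

\begin{proof}
Write $K=K(V)$ and $N=N(V)$. If $\xi V=0$, then $\xi\otimes V\subset N$. So we may replace $G$ by its image and assume that $V$ is faithful.

\smallskip
\emph{Case of $G\simeq PSL_2$} (cf. \cite[Section 6]{BGLLZ}). Let $e_+,h,e_-$ be the standard basis of $\fg$, and let $w\in V$ be a highest weight vector, of weight $2m\geq2$. The zero weight space of $\fg\otimes V$ has the basis
$$e_+\otimes e_-^{m+1}w,\qquad h\otimes e_-^{m}w,\qquad e_-\otimes e_-^{m-1}w .$$
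The third vector is not in $K$, so the zero weight space of $K$ has dimension at most two. The submodule $N$ contains the second vector. It also contains the zero weight vector $e_-^{m+1}(e_+\otimes w)$, in which the first basis vector has coefficient $1$. Hence zero is not a weight of $K/N$. Since zero is a weight of every nonzero $PSL_2$-module, $K=N$.

\smallskip
\emph{Case of $\fg\not\simeq\mathfrak{sl}_2$.} Fix a triangular decomposition $\fg=\fn^-\oplus\ft\oplus\fn$ and root vectors $e_\alpha$. Let $v\in V$ be a lowest weight vector and $\lambda$ its weight. The annihilator of $N$ in $(\fg\otimes V)^*$ is generated as a module by its highest weight vectors. So it suffices to show that each such vector $\varphi$ vanishes on $K$. Let $\nu$ be the weight of $\varphi$, which is dominant. As a bilinear form, $\varphi$ satisfies
\begin{gather}
\varphi(\xi,w)=0\quad\text{whenever }\xi w=0,\label{zero}\\
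\varphi([e,\xi],w)+\varphi(\xi,ew)=0\quad\text{for all }e\in\fn,\ \xi\in\fg,\ w\in V.\label{inv}
\end{gather}

We claim that $\varphi(\fn,v)=0$. The space $I=\{\xi\in\fg\mid\varphi(\xi,V)=0\}$ satisfies $[\fn,I]\subset I$ by \eqref{inv}. It contains every $h\in\ft$ with $\nu(h)=0$. Indeed, $\varphi(h,\cdot)$ vanishes on vectors of weight other than $-\nu$ because $\varphi$ has weight $\nu$, and on vectors of weight $-\nu$ by \eqref{zero}. Taking brackets with such $h$, we see that $e_\alpha\in I$ for every positive root $\alpha\notin\C\nu$.

Suppose now that $\varphi(e_\beta,v)\neq0$ for a positive root $\beta$. Then $\lambda=-\nu-\beta$ and $e_\beta\notin I$. Hence $\beta\in\C\nu$, so $\beta$ is dominant and $I$ contains $e_\alpha$ for all other positive roots $\alpha$. As $[\fn,I]\subset I$, the root $\beta$ is not a sum of two positive roots, that is, it is simple. Distinct simple roots have nonpositive scalar products, so a dominant simple root is orthogonal to all the others. Thus $\fg=\mathfrak{sl}_2\oplus\fg'$ is a sum of ideals, where the first has roots $\pm\beta$. Since $\lambda\in\C\beta$, the vector $v$ is a lowest weight vector of weight zero for $\fg'$. So $\fg'v=0$, and hence $\fg'V=0$. Faithfulness gives $\fg\simeq\mathfrak{sl}_2$, a contradiction. The claim follows.

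By \eqref{zero} the functional $\varphi(\cdot,v)$ also vanishes on $\fn^-$ and on $\Ker\lambda\subset\ft$. In particular it equals $c\lambda$ on $\ft$ for some $c\in\C$. Define a functional $\ell$ on $V=\C v\oplus\fn V$ by $\ell(v)=c$ and $\ell(\fn V)=0$. The form
$$\psi(\xi,w)=\varphi(\xi,w)-\ell(\xi w)$$
satisfies \eqref{inv}, and $\psi(\fg,v)=0$. So the space $\{w\in V\mid\psi(\fg,w)=0\}$ is $\fn$-stable and contains $v$, and therefore it is all of $V$. Thus $\varphi(\xi,w)=\ell(\xi w)$, and $\varphi$ vanishes on $K$.
\end{proof}

\begin{remark}
The exception is real: the irreducible $SL_2$-modules of dimension $4,6,8,\ldots$ fail Condition (Z) \cite[Section 6]{BGLLZ}. This is the reason for enlarging the group in the next section.
\end{remark}

\section{Condition (Z) for homogeneous spaces}\label{hom}

\begin{proposition}\label{torus}
Let $R$ be a closed reductive subgroup of a connected reductive group $G$, and let $T$ be a maximal torus of the centralizer of $R$ in $G$. Let $G\times T$ act on $X=G/R$ by $(g,t)\cdot xR=gxt^{-1}R$. Then

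{\rm (i)} every $G$-invariant multi-volume form $\omega$ on $X$ is $(G\times T)$-invariant;

{\rm (ii)} the $(G\times T)$-module $\C[X]$ satisfies Condition {\rm (Z)}.
\end{proposition}

\begin{proof}
For $t\in T$ the element $(t,t)$ fixes the base point $o\in X$. It acts on $T_oX=\fg/\fr$ with determinant $1$, because $\Ad t$ has determinant $1$ on $\fg$ and is the identity on $\fr$. So the $G$-invariant forms $(t,t)^*\omega$ and $\omega$ agree at $o$, and hence everywhere. This proves (i).

If (ii) fails, then by Proposition \ref{zad} there is an irreducible submodule $V\subset\C[X]$ on which $G\times T$ acts with image $SL_2$. The connected central subgroup $1\times T$ must act trivially on $V$, so the action is given by a surjection $\pi:G\to SL_2$. By Schur's lemma $-1\in SL_2$ acts on $V$ as $-\mathrm{id}$. Some $f\in V$ has $f(o)\neq0$, so no element fixing $o$ acts as $-\mathrm{id}$. Applying this to $(r,1)$ with $r\in R$ and to $(t,t)$ with $t\in T$, we get
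$$-1\notin\pi(R)\qquad\text{and}\qquad-1\notin\pi(T).$$
Now $-1$ lies in every nontrivial torus of $SL_2$ and is its only element of order two. Hence the reductive group $\pi(R)$ is finite of odd order. Such a group has no irreducible representation of degree two, so $\pi(R)$ lies in a maximal torus of $SL_2$.

Since $G$ is reductive and $SL_2$ is simply connected, $\pi$ maps some normal subgroup $F\subset G$ isomorphically onto $SL_2$. Let $D\subset F$ be the preimage in $F$ of the maximal torus just found. Commutators of elements of $D$ with elements of $R$ lie in $F\cap\Ker\pi=\{1\}$. So the torus $D$ centralizes $R$ and is therefore conjugate to a subgroup of $T$. As $-1\in\pi(D)$, we obtain $-1\in\pi(T)$, a contradiction.
\end{proof}

\section{Main Theorem}\label{main}

\begin{theorem}\label{mainthm}
Let $R$ be a closed reductive subgroup of a linear algebraic group $G$, and let $\omega$ be a $G$-invariant algebraic volume form or multi-volume form on $X=G/R$. Then every algebraic vector field of $\omega$-divergence zero on $X$ is a finite sum of complete algebraic vector fields of $\omega$-divergence zero. In particular, $X$ has AVDP with respect to $\omega$.
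\end{theorem}

We first deduce the equivariant statement.

\begin{corollary}\label{gamma}
Let $\hat X=X_1\times X_2\times\C^k$, where $X_1=\hat S/\hat R$ is the quotient of a connected semi-simple group by a closed reductive subgroup and $X_2$ is a torus. Let $\hat\omega=\omega_1\times\omega_2\times\omega_3$ be a product of algebraic volume forms on the factors, with $\omega_2$ invariant. Let a finite group $\Gamma$ act on $\hat X$ and commute with the natural action of $\hat S\times X_2\times\C^k$. Then every $\Gamma$-invariant element of $\AVF_{\hat\omega}(\hat X)$ is a finite sum of $\Gamma$-invariant elements of $\IVF_{\hat\omega}(\hat X)$. In particular, $\hat X$ has $\Gamma$-AVDP.
\end{corollary}

\begin{proof}
By \ref{nota}(b) the invertible functions on $X_1$ are constant. So $\hat S$ multiplies $\omega_1$ by a character, which must be trivial. The form $\omega_3$ has a constant coefficient. Hence the transitive action of $G=\hat S\times X_2\times\C^k$ preserves $\hat\omega$.

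We may assume that $\Gamma$ acts effectively. Since it commutes with the transitive group $G$, it acts freely and multiplies $\hat\omega$ by constants. Thus $\hat\omega^{\otimes|\Gamma|}$ descends to a $G$-invariant multi-volume form on the homogeneous space $\hat X/\Gamma$. The stabilizer of the base point of this space contains $\hat R$ with finite index, so it is reductive and Theorem \ref{mainthm} applies. Finally, lifting along the unramified covering $\hat X\to\hat X/\Gamma$ identifies algebraic vector fields on the base with $\Gamma$-invariant ones on $\hat X$, and it preserves completeness and divergence.
\end{proof}

\begin{remark}
The main theorem of \cite[Section 6]{KK2} asserts $\Gamma$-AVDP in the following special case of Corollary \ref{gamma}. The factor $\C^k$ is a unipotent radical, on which $\Gamma$ acts trivially, and $\Gamma$ is central in a reductive group $\hat G_0\supset\hat S\times X_2$ acting on $X_1\times X_2$. The accompanying corollary of \cite{KK2}, on $G/R$ with a $G$-invariant volume form, is contained in Theorem \ref{mainthm}.
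\end{remark}

\subsection{Proof of Theorem \ref{mainthm}}
Each component of $X$ is a quotient of the identity component of $G$ by a reductive subgroup, so we may assume that $G$ is connected. Let $U$ be its unipotent radical and $k=\dim U$.

\smallskip
\emph{Case of $k=0$.} By Proposition \ref{torus}, Theorem \ref{criterion} applies to the action of $G\times T$.

\smallskip
\emph{Case of $k\geq1$.} By \ref{nota}(c) we can write $G=U\rtimes L$, where $L$ is connected, reductive, and contains $R$. Put $Y=L/R$. The map $(lR,z)\mapsto\exp(z)\,lR$ identifies $Y\times\fu=Y\times\C^k$ with $X$, and $l\in L$ acts on this product by $(y,z)\mapsto(ly,\Ad(l)z)$. Let $\chi(l)$ be the determinant of $\Ad(l)$ on $\fu$. With $\omega$ written as in \eqref{prod}, its $L$-invariance means that
\begin{equation}\label{chi}
l^*\omega_Y=\chi(l)^{-d}\,\omega_Y\qquad\text{for all }l\in L.
\end{equation}
The identity component of $R$ fixes the base point of $Y$, and by \ref{nota}(b) it acts on the tangent space $\fl/\fr$ with determinant $1$. By \eqref{chi} we have $\chi^d=1$ on this component. Hence $\chi^n=1$ on $R$ for some $n\geq1$, and $u(lR)=\chi(l)^{-n}$ is an invertible regular function on $Y$.

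Put $W=Y\times\C^{k-1}$, so that $X=W\times\C_{z_k}$. Define an action of $H=L\times\C^{k-1}$ on $X$ by
$$(l,b)\cdot(y,z',z_k)=(ly,\ z'+b,\ \chi(l)z_k),\qquad z'=(z_1,\ldots,z_{k-1}).$$
It induces a transitive action on $W$, it preserves the function $uz_k^n$, and by \eqref{chi} it preserves $\omega$. Proposition \ref{line} now gives $\AVF_\omega(X)=\cS_\omega(X)$. \qed

\end{document}
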